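\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\Rb}{\mathbf{R}}
\newcommand{\pscm}[1]{\mathcal R^+(#1)}
\newcommand{\pscmt}[1]{\mathcal R^+_0(#1)}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[A conformal proof of Chernysh's theorem]{A conformal proof of Chernysh's theorem on the space $\mathcal R^+(M)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58D17, 53C21, 57R65}

\begin{abstract}
We give a short proof of Chernysh's theorem that prescribing a standard metric on a tube around a submanifold of codimension at least $3$ does not change the homotopy type of the space of metrics of positive scalar curvature. The Gromov--Lawson construction is replaced by two explicit conformal changes, and the analysis of warped metrics is replaced by the convexity of a differential inequality.
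\end{abstract}

\maketitle

\section{Introduction}

Gromov and Lawson \cite{GL80} and Schoen and Yau \cite{SY79} proved that a manifold of positive scalar curvature still admits such a metric after a surgery of codimension at least $3$. Chernysh \cite{Che04} turned this into a statement about the space of all such metrics. Other proofs of his theorem are due to Walsh \cite{Wal13} and to Ebert and Frenck \cite{EF21}, and Korda\ss{} \cite{Kor18} extended it to other curvature conditions. All of these proofs use a family version of the Gromov--Lawson neck, followed by a deformation of rotationally symmetric metrics. We give a proof that needs only the formula for a conformal change.

Let $M^n$ be a closed manifold, and give the space $\pscm{M}$ of its metrics of positive scalar curvature the $C^\infty$-topology. Let $N^{n-k}\subset M$, $k\ge3$, be a closed submanifold with a tubular neighborhood $\tau\colon N\times D^k\to M$. A \emph{torpedo metric} is an $O(k)$-invariant metric of positive scalar curvature on the closed disc $D^k$ that is round near the center and a cylinder near the boundary. Choose any metric $g_N$ on $N$ and any torpedo metric $g_0$ for which $h:=g_N+g_0$ has positive scalar curvature, and put
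\[
\pscmt{M}:=\{g\in\pscm{M}\mid \tau^*g=h\}.
\]

\begin{thm}[Chernysh]\label{main}
The inclusion $\pscmt{M}\to\pscm{M}$ is a homotopy equivalence.
\end{thm}

Surgery invariance follows in the usual way.

\begin{thm}[Chernysh]\label{surgery}
If $M_2$ is obtained from a closed manifold $M_1^n$ by surgery on an embedded $S^p\times D^{n-p}$ with $2\le p\le n-3$, then $\pscm{M_1}\simeq\pscm{M_2}$.
\end{thm}

The proof has two parts. In Section~\ref{sec:thin} we make a compact family of metrics equal to $h$ on a very thin tube. We simply paste $h$ in with a logarithmic cutoff. This creates negative curvature of size at most $C\delta/r^2$, where $r$ is the radial coordinate and $\delta$ is as small as we like. Since $r^{-1/2}$ is strictly superharmonic in codimension at least $3$, a conformal change removes it. In Section~\ref{sec:disc} we widen the thin tube. The torpedo is conformally flat, and a nonnegative lower bound on scalar curvature is a convex condition on the conformal factor. So the required homotopy is a convex combination of three functions, followed by a dilation.

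In comparison with \cite{Che04,Wal13,EF21}, there is no curve to bend, no normal exponential map or isotopy of tubular neighborhoods, no appeal to Gajer's lemma \cite{Gaj87}, and no collar to construct for a warping function. Apart from the conformal change formula we quote only the theorem of Palais and Whitehead, which is used as in \cite{Che04} to pass from a weak equivalence to a homotopy equivalence.

The individual devices are known. Conformal factors with a pole along $N$ go back to \cite{SY79}. Logarithmic cutoffs were used by Kobayashi \cite{Kob87} and underlie the local flexibility lemma of B\"ar and Hanke \cite{BH22}. That lemma keeps the $1$-jet of the metric fixed along $N$, whereas we have to change even the metric induced on $N$. A conformal change that raises the scalar curvature along a prescribed subset occurs in \cite{BH25,AFH26}. The convexity of positive scalar curvature within a conformal class is recorded in \cite{AB02}. Marques \cite{Mar12} combines it with conformal flatness, and it is applied to families in \cite{AFH26,FK26}. Our contribution is the way these devices are combined in Theorems~\ref{thin} and~\ref{wide}.

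We write $\kappa_g$ for the scalar curvature of $g$, $\Delta=\operatorname{div}\operatorname{grad}$, and $I=[0,1]$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{The conformal construction}\label{sec:thin}

For a metric $g$ in dimension $d\ge3$ and a positive function $u$ we have \cite[Theorem~1.159]{Bes87}
\begin{equation}\label{conf}
\kappa_{u^{4/(d-2)}g}=u^{-\frac{d+2}{d-2}}L_gu,\qquad
L_g:=-\gamma_d\Delta_g+\kappa_g,\qquad \gamma_d:=\frac{4(d-1)}{d-2}.
\end{equation}
Fix a smooth concave function $\psi\colon[0,\infty)\to[0,1]$ with $\psi(z)=z$ for $z\le1/2$ and $\psi(z)=1$ for $z\ge2$. Then $\psi'\ge0$ and $\psi(z)-z\psi'(z)\ge0$.

We use conformal coordinates on the torpedo. Write $g_0=d\rho^2+f(\rho)^2d\xi^2$, where $\rho\in[0,T]$ is the distance from the center and $d\xi^2$ is the unit round metric on $S^{k-1}$. Set
\[
r:=\exp\Bigl(-\int_\rho^T\frac{dz}{f(z)}\Bigr),\qquad x:=r\xi\in\Rb^k .
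\]
Near the center, $x$ is a multiple of stereographic projection. Hence $x$ is a diffeomorphism from $D^k$ onto the closed unit disc $D$, and $dr/r=d\rho/f$ gives
\begin{equation}\label{flat}
g_0=(f/r)^2\,dx^2 .
\end{equation}
From now on we regard $N\times D$ as a subset of $M$, and we put $r=1$ outside it. For $0<\epsilon\le1$ let $D_\epsilon:=\{|x|\le\epsilon\}$ and
\[
\pscm{M,\epsilon}:=\{g\in\pscm{M}\mid g=h\text{ on }N\times D_\epsilon\}.
\]
In particular $\pscm{M,1}=\pscmt{M}$.

\subsection{A superharmonic function}

For a metric $G$ on $N\times D$ let $P_G$ be the positive definite $k\times k$ matrix with entries $\langle dx_i,dx_j\rangle_G$. On $r>0$ define
\[
v_G:=\langle P_G^{-1}x,x\rangle^{-1/4}.
\]
Cover $N$ by finitely many compact coordinate balls. Together with $x$ they give charts on $N\times D$. In each chart we view $G$ as a matrix, write $\partial$ for coordinate derivatives, and put
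\[
e_G:=r|\partial G|+r^2|\partial^2G|.
\]

\begin{lem}\label{super}
For each $\Lambda\ge1$ there are $\eta,c,C>0$ such that, at every point where $r>0$, $\Lambda^{-1}\le G\le\Lambda$ and $e_G\le\eta$,
\[
|\kappa_G|\le Ce_Gr^{-2},\qquad cr^{-1/2}\le v_G\le Cr^{-1/2},\qquad -\Delta_Gv_G\ge cr^{-5/2}.
\]
\end{lem}

\begin{proof}
Assume $e_G\le1$. The first estimate follows from $|\kappa_G|\le C(|\partial^2G|+|\partial G|^2)$, and the second from the bounds on $G$.

For the third, suppose first that $G$ has constant coefficients. In the variable $z=P_G^{-1/2}x$ we have $v_G=|z|^{-1/2}$, and $\Delta_G$ acts on functions of $z$ as the euclidean Laplacian of $\Rb^k$. So
\[
-\Delta_Gv_G=\tfrac{2k-5}{4}\,|z|^{-5/2}\ge cr^{-5/2},
\]
because $k\ge3$. In general $v_G=F(G,x)$, where $F$ is a fixed smooth function that is homogeneous of degree $-1/2$ in $x$. Expand $\Delta_Gv_G$ by the chain rule. The terms that contain no derivative of $G$ add up to the expression just computed. The other terms are bounded by
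\[
C\bigl(r^{-3/2}|\partial G|+r^{-1/2}|\partial G|^2+r^{-1/2}|\partial^2G|\bigr)\le Ce_Gr^{-5/2},
\]
so they are absorbed when $\eta$ is small.
\end{proof}

\subsection{Deformation on a thin tube}

\begin{thm}\label{thin}
Let $g_s\in\pscm{M}$ be a continuous family indexed by a compact space $S$. Then there are $\epsilon\in(0,1)$ and a continuous map $H\colon S\times I\to\pscm{M}$ such that
\begin{enumerate}
\item[(i)] $H(s,0)=g_s$;
\item[(ii)] $H(s,t)\in\pscm{M,\epsilon}$ if $t=1$ or if $g_s\in\pscmt{M}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\kappa_0>0$ be a lower bound for $\kappa_h$ and all $\kappa_{g_s}$. The constants $c$ and $C$ in this proof do not depend on $s$ and $t$, nor on the parameters $\delta$ and $a$ introduced below.

\emph{Step 1: a path of metrics near $N$.}
On $N\times D$ put $\bar h=(1-t)g_s+th$. Along $N$ the function $r^2$ vanishes together with its differential, and $\Delta_{\bar h}r^2=2\tr P_{\bar h}>0$. By \eqref{conf}, for a constant $\theta$ the scalar curvature of $e^{-\theta r^2}\bar h$ along $N$ is $\kappa_{\bar h}+2(n-1)\theta\tr P_{\bar h}$. Define
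\[
\theta(s,t):=\max\Bigl\{0,\ \max_N\frac{\kappa_0-\kappa_{\bar h}}{2(n-1)\tr P_{\bar h}}\Bigr\},
\qquad h_{s,t}:=e^{-\theta(s,t)r^2}\,\bar h .
\]
This family is continuous and has scalar curvature at least $\kappa_0$ along $N$. The number $\theta(s,t)$ vanishes whenever $\bar h$ equals $g_s$ or $h$. Therefore $h_{s,0}=g_s$, and $h_{s,t}=h$ if $t=1$ or $g_s\in\pscmt{M}$.

\emph{Step 2: pasting.}
Fix a smooth $\chi\colon\Rb\to[0,1]$ that equals $1$ on $(-\infty,-1]$ and $0$ on $[0,\infty)$. For $0<\delta<1/2$ let $\chi_\delta:=\chi(\delta\log(r/\delta))$. This function equals $1$ near $N$, vanishes for $r\ge\delta$, and satisfies $r|\partial\chi_\delta|+r^2|\partial^2\chi_\delta|\le C\delta$. Consider the metrics
\[
G=G_{s,t}:=(1-\chi_\delta)g_s+\chi_\delta h_{s,t}
\]
on $M$. On $N\times D$, compactness of $S\times I$ and the product rule give $\Lambda^{-1}\le G\le\Lambda$ for a fixed $\Lambda$, and $e_G\le C(r+\delta)$. Hence there is $r_0\in(0,1/2)$ such that, for all $\delta<r_0$, Lemma~\ref{super} applies on $0<r\le r_0$. On this set we also have
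\begin{equation}\label{neg}
\kappa_G\ge-C\delta r^{-2}.
\end{equation}
For $r\le\delta$ this follows from the lemma, and for $r\ge\delta$ it holds because $\kappa_G=\kappa_{g_s}>0$.

\emph{Step 3: a conformal factor with a pole.}
Fix a smooth function $\beta(r)\in[0,1]$ that equals $1$ for $r\le r_0$ and $0$ for $r\ge2r_0$. For $0<a\le1$ put
\[
w:=1+a\beta v_G\qquad\text{on }M\setminus N.
\]
Where $r\ge r_0$ we have $G=g_s$, so
\[
L_Gw=\kappa_{g_s}+aL_{g_s}(\beta v_{g_s})\ge\kappa_0-Ca .
\]
Fix $a$ so that this is positive. Where $0<r\le r_0$ we have $w\le Cr^{-1/2}$, so Lemma~\ref{super} and \eqref{neg} give
\[
L_Gw\ge(ca-C\delta)\,r^{-5/2}.
\]
Now fix $\delta<r_0$ so that this is positive too. Then $L_Gw>0$ on all of $M\setminus N$.

\emph{Step 4: truncating the pole.}
By Step~1 and compactness there is $r_1\in(0,r_0)$ such that $G_{s,t}=h_{s,t}$ and $\kappa_G>0$ on $r\le r_1$, for all $s,t$. After multiplying $w$ by a small positive constant, we may assume that $w<1/2$ on $r\ge r_1$, for all $s,t$. Put $u=u_{s,t}:=\psi(w)$. Since $w\to\infty$ uniformly as $r\to0$, there is $\epsilon\in(0,r_1)$ such that $u=1$ on $0<r\le\epsilon$, for all $s,t$. So the $u_{s,t}$ extend to a continuous family of smooth positive functions on $M$.

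We claim that $L_Gu>0$. On $r\ge r_1$ we have $u=w$, and on $N$ we have $L_Gu=\kappa_G>0$. On $0<r\le r_1$,
\[
L_Gu=\psi'(w)\,L_Gw+\bigl(\psi(w)-w\psi'(w)\bigr)\kappa_G-\gamma_n\psi''(w)\,|dw|_G^2 .
\]
All three terms are nonnegative. The first is positive where $\psi'(w)>0$, and the second is positive where $\psi'(w)=0$. This proves the claim.

Finally, $G_{s,0}=g_s$, and the inequality $L_{g_s}u>0$ holds for $u=1$ and for $u=u_{s,0}$, hence for their convex combinations. By \eqref{conf},
\[
H(s,t):=\begin{cases}
(1-2t+2t\,u_{s,0})^{4/(n-2)}\,g_s,& t\in[0,1/2],\\[2pt]
u_{s,2t-1}^{4/(n-2)}\,G_{s,2t-1},& t\in[1/2,1]
\end{cases}
\]
defines a homotopy in $\pscm{M}$ that starts at $g_s$. On $N\times D_\epsilon$ it equals $g_s$ in the first case and $h_{s,2t-1}$ in the second. So (ii) follows from Step~1.
\end{proof}

\section{Conformally flat metrics in the disc}\label{sec:disc}

\subsection{A convex set of conformal factors}

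Let $m:=(k-2)/2>0$. By \eqref{flat}, $g_0=U^{2/m}dx^2$ for a smooth positive function $U$ on $D$. Near $r=1$ it agrees with
\[
Z:=f(T)^m\,r^{-m},
\]
the conformal factor of the cylinder. Extend $U$ to $\Rb^k$ by $Z$, and for $0<\lambda\le1$ put
\[
U_\lambda(x):=\lambda^{-m}U(x/\lambda).
\]
The dilation $x\mapsto\lambda x$ pulls $U_\lambda^{2/m}dx^2$ back to $U^{2/m}dx^2$. In particular $D_\lambda$, with the metric $U_\lambda^{2/m}dx^2$, is a copy of the whole torpedo. Moreover $U_\lambda=Z$ for $r\ge\lambda$.

Let $B:=\max(0,-\min\kappa_{g_N})$. For a positive function $w$ on an open subset of $\Rb^k$ define
\[
Q(w):=-\gamma_k\Delta w-Bw^{\frac{k+2}{k-2}},
\]
where $\Delta$ is the euclidean Laplacian. By \eqref{conf}, $Q(w)>0$ means that $w^{2/m}dx^2$ has scalar curvature greater than $B$. In that case $g_N+w^{2/m}dx^2$ has positive scalar curvature. Since $g_0$ and $h$ have positive scalar curvature, we have $\kappa_{g_0}>B$. It follows that $Q(U_\lambda)>0$ for all $\lambda$. Also $Q(Z)=br^{-m-2}$ for a constant $b$, which is positive because $Z=U$ near $r=1$.

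For $0<\epsilon\le1$ let
\[
\mathcal W_\epsilon:=\{w\in C^\infty(\Rb^k)\mid w>0,\ Q(w)>0,\ w=U\text{ for }r\ge\epsilon\}.
\]
\emph{This set is convex}, because $B\ge0$ and $z\mapsto z^{(k+2)/(k-2)}$ is convex. We have $U\in\mathcal W_\epsilon\subset\mathcal W_1$ and $U_\lambda\in\mathcal W_1$.

The next lemma inserts a copy of the whole torpedo near its own tip.

\begin{lem}\label{insert}
For every $\epsilon\in(0,1)$ there are $\lambda\in(0,\epsilon)$ and $W\in\mathcal W_\epsilon$ such that $W=U_\lambda$ on $D_\lambda$.
\end{lem}

\begin{proof}
For a smooth function $\phi(r)\in[0,1]$ on $r>0$ put $V:=(1-\phi)U+\phi Z$. On $0<r\le1$ we have $|Z-U|+r|d(Z-U)|\le Cr^{-m}$. So on this set the product rule and the convexity of $z^{(k+2)/(k-2)}$ give
\begin{equation}\label{QV}
Q(V)\ge(1-\phi)Q(U)+\bigl(b\phi-Cr|\phi'|-Cr^2|\phi''|\bigr)r^{-m-2},
\end{equation}
with $C$ independent of $\phi$.

Take $\phi=\psi(ar^{-\mu})>0$ with $a,\mu\in(0,1]$. Since $\psi$ is linear near $0$ and constant near $\infty$, we have $z|\psi'(z)|+z^2|\psi''(z)|\le C\psi(z)$. Hence
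\[
r|\phi'|+r^2|\phi''|\le C\mu\phi ,
\]
with $C$ independent of $a$ and $\mu$. Fix $\mu$ so small that the coefficient of $r^{-m-2}$ in \eqref{QV} is at least $b\phi/2$. Then $Q(V)>0$ on $0<r\le1$, for every $a$.

Now replace $\phi$ by $\beta\phi$, where $\beta(r)\in[0,1]$ is a fixed smooth function that equals $1$ for $r\le\epsilon/2$ and $0$ for $r\ge\epsilon$. The new $V$ is unchanged for $r\le\epsilon/2$ and equals $U$ for $r\ge\epsilon$. On the annulus in between it tends to $U$ in $C^2$ as $a\to0$. So we can fix $a$ such that $Q(V)>0$ on all of $r>0$.

Since $\phi=1$ near $r=0$, there is $\lambda\in(0,\epsilon/4)$ with $V=Z$ on $0<r\le2\lambda$. Thus $V=U_\lambda$ on $\lambda\le r\le2\lambda$. Let $W$ be $U_\lambda$ for $r\le2\lambda$ and $V$ for $r\ge\lambda$.
\end{proof}

\subsection{Widening the tube}

For $g\in\pscm{M,\epsilon}$ and $w\in\mathcal W_\epsilon$, where $0<\epsilon\le1$, define
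\begin{equation}\label{bracket}
g[w]:=g+\bigl(w^{2/m}-U^{2/m}\bigr)dx^2 ,
\end{equation}
with the second summand extended by zero from $N\times D$ to $M$. This smooth tensor equals $g_N+w^{2/m}dx^2$ on $N\times D_\epsilon$ and $g$ elsewhere, so it lies in $\pscm{M}$. Note that $\epsilon$ does not occur in formula \eqref{bracket}.

\begin{thm}\label{wide}
Let $0<\epsilon<1$, and let $g_s\in\pscm{M,\epsilon}$, $s\in S$, be a continuous family. Let $\sigma\colon S\to[0,1]$ be a continuous function such that $g_s\in\pscmt{M}$ whenever $\sigma(s)>0$. Then there is a continuous map $K\colon S\times I\to\pscm{M}$ such that
\begin{enumerate}
\item[(i)] $K(s,0)=g_s$;
\item[(ii)] $K(s,t)\in\pscmt{M}$ if $t=1$ or if $\sigma(s)=1$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $\lambda$ and $W$ from Lemma~\ref{insert}. Extend the vector field $(\log\lambda)\sum_i x_i\,\partial/\partial x_i$ from $N\times D$ to $M$, and let $\Phi_t$ be its flow. For $t\ge0$ and $(y,x)\in N\times D$ we have $\Phi_t(y,x)=(y,\lambda^tx)$. Define
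\[
w_{s,t}:=(1-\sigma(s))\bigl((1-t)U+tW\bigr)+\sigma(s)\,U_{\lambda^t},
\qquad K(s,t):=\Phi_t^*\bigl(g_s[w_{s,t}]\bigr).
\]
If $\sigma(s)=0$, then $g_s\in\pscm{M,\epsilon}$ and, by convexity, $w_{s,t}\in\mathcal W_\epsilon$. If $\sigma(s)>0$, then $g_s\in\pscm{M,1}$ and, by convexity, $w_{s,t}\in\mathcal W_1$. In both cases $K(s,t)\in\pscm{M}$. Formula \eqref{bracket} shows that $K$ is continuous, and (i) holds because $w_{s,0}=U$.

If $t=1$ or $\sigma(s)=1$, then on $N\times D_{\lambda^t}$ we have $g_s=h$ and $w_{s,t}=U_{\lambda^t}$. So $g_s[w_{s,t}]=g_N+U_{\lambda^t}^{2/m}dx^2$ there, and $\Phi_t$ pulls this metric back to $h$ on $N\times D$. This proves (ii).
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $S$ be the closed unit ball in $\Rb^j$, $j\ge0$, and let
\[
\alpha\colon(S,\partial S)\to\bigl(\pscm{M},\pscmt{M}\bigr)
\]
be continuous. We deform $\alpha$, through maps of pairs, to a map with values in $\pscmt{M}$.

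Apply Theorem~\ref{thin} to $\alpha$. The restriction of $H$ to the $j$-ball $(S\times1)\cup(\partial S\times I)$ takes values in $\pscm{M,\epsilon}$, and it is homotopic to $\alpha$ relative to the boundary. So we may assume that $\alpha(S)\subset\pscm{M,\epsilon}$. After precomposing with $s\mapsto 2s/\max(1,2|s|)$, which is homotopic to the identity relative to $\partial S$, we may also assume that $\alpha(s)\in\pscmt{M}$ for $|s|\ge1/2$. Theorem~\ref{wide} with $\sigma(s)=\max(0,2|s|-1)$ now gives the required deformation. Hence the inclusion is a weak homotopy equivalence.

The space $\pscm{M}$ is open in the Fr\'echet space of symmetric $2$-tensors on $M$. The space $\pscmt{M}$ is open in a translate of the closed subspace of tensors that vanish on $N\times D$. By Palais, an open subset of a Fr\'echet space is dominated by a CW-complex, and by Whitehead's theorem a weak homotopy equivalence between such spaces is a homotopy equivalence; see \cite[Theorem~15]{Pal66}.
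\end{proof}

\begin{proof}[Proof of Theorem~\ref{surgery}]
Write
\[
M_1=M_0\cup(S^p\times D^{n-p}),\qquad M_2=M_0\cup(D^{p+1}\times S^{n-p-1}).
\]
Both discs have dimension at least $3$. Give the spheres their unit round metrics, and give the discs torpedo metrics whose cylinders have radius $1$. Perform both gluings with one fixed collar of $\partial M_0$ and with the arc length collars of the torpedoes. Restriction to $M_0$ then identifies $\pscmt{M_1}$ and $\pscmt{M_2}$ with the same space. It consists of the metrics of positive scalar curvature on $M_0$ that agree to infinite order along $\partial M_0$ with the product metric of $S^p\times S^{n-p-1}\times\Rb$. By Theorem~\ref{main},
\[
\pscm{M_1}\simeq\pscmt{M_1}\cong\pscmt{M_2}\simeq\pscm{M_2}.\qedhere
\]
\end{proof}

\end{document}
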